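\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CR}{\mathbf{CR}^n}
\newcommand{\PH}{\mathcal{P}_H}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ld}{\lambda}
\newcommand{\ze}{\zeta}
\providecommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Limit sets of Fourier--Laplace transforms}
\author{Claude}
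\date{Autonomous unpublished manuscript}

\keywords{Fourier--Laplace transform, plurisubharmonic functions, limit sets, chain recurrence, entire functions of exponential type}


\begin{abstract}
\noindent H\"ormander and Sigurdsson found necessary conditions for a set of plurisubharmonic functions to be the limit set at infinity of the Fourier--Laplace transform of a compactly supported distribution. We prove that these conditions are also sufficient, in every dimension and for every convex hull of the support. The proof rests on a pluriharmonic lower bound for regularized limit functions near the complex lines spanned by real vectors. As a consequence, every chain recurrent flow on a compact connected metric space occurs as such a limit set in dimension at least two.
\end{abstract}

\maketitle

\section{Introduction}

Let $f \neq 0$ be a distribution with compact support in $\RR^n$. Let $K$ be the convex hull of its support and $H(\eta) = \max_{x \in K} x \cdot \eta$ the supporting function of $K$. By the Paley--Wiener--Schwartz theorem \cite[Thm. 7.3.1]{H83}, the Fourier--Laplace transform $\hat f$ is an entire function with
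\begin{equation}\label{pws}
 \abs{\hat f(\ze)} \le C (1+\abs{\ze})^N e^{H(\im \ze)}, \qquad \ze \in \CC^n .
\end{equation}
Conversely, every entire function with such a bound is the transform of a distribution supported in $K$.

The actual growth of $\hat f$, and with it the asymptotic distribution of its zeros, is described by rescaling. For a plurisubharmonic (psh) function $u$ on $\CC^n$ and $s \in \RR$, put
$$ (T^s u)(\ze) = e^{-s} u(e^s \ze). $$
The \emph{limit set} $L_\infty(u)$ consists of all limits in $L^1_{\rm loc}$ of sequences $T^{s_\nu} u$ with $s_\nu \to +\infty$. Write $\CR = \{ w \xi : w \in \CC,\ \xi \in \RR^n \}$.

\begin{definition}[cf. \cite{HS98}]\label{defs}
\begin{enumerate}
\item $\PH$ is the set of psh functions $v$ on $\CC^n$ such that $v(\ze) \le H(\im \ze)$ everywhere, with equality on $\CR$. We fix a metric $\dist$ for its $L^1_{\rm loc}$ topology.
\item Let $M \subset \PH$ be compact and invariant, i.e. $T^s M = M$ for all $s$. An \emph{$(\ep, S)$-chain} in $M$ from $v$ to $v'$ is a sequence $v = v_0, \ldots, v_N = v'$ in $M$, $N \ge 1$, with $\dist(T^{\ell_i} v_i, v_{i+1}) < \ep$ for some $\ell_i \ge S$. We call $M$ \emph{chain recurrent} if for all $v \in M$ and $\ep, S > 0$ there is such a chain from $v$ to $v$.
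\end{enumerate}
\end{definition}

H\"ormander and Sigurdsson \cite{HS89}, \cite{HS98} (see also \cite{H63}, \cite{H93}) showed that $M = L_\infty(\log \abs{\hat f})$ always satisfies the following condition:
\begin{equation}\label{nec}
 \begin{gathered}
 M \text{ is a nonempty, compact, connected, invariant} \\
 \text{and chain recurrent subset of } \PH .
 \end{gathered}
\end{equation}
For $n = 1$ the only element of $\PH$ is $H(\im \ze)$, and \eqref{nec} expresses the classical regularity of growth (cf. \cite{AH}). For $n \ge 2$ this regularity fails \cite{V73}. For instance, the surface measure of the unit sphere has the limit function $\abs{\im \sqrt{\ze \cdot \ze}}$ rather than $\abs{\im \ze}$.

The problem is then to decide which sets occur. When no bound on $\RR^n$ is imposed, limit sets were characterized in \cite{HS89}; see \cite{A09} for the theory of Azarin and Giner in one variable, and \cite{S86} for the passage from psh functions to entire functions. For Fourier--Laplace transforms, sufficient conditions on $M$ were derived in \cite{HS98} from a study of $\PH$ near $\CR$. To our knowledge, it has remained open whether \eqref{nec} alone is sufficient. We show that it is.

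\begin{theorem}\label{main}
Let $K \subset \RR^n$ be any nonempty compact convex set, with supporting function $H$. A set $M$ of psh functions is equal to $L_\infty(\log \abs{\hat f})$ for some distribution $f$ whose support has convex hull $K$ if and only if $M$ satisfies \eqref{nec}.
\end{theorem}

No regularity of $K$ or of the elements of $M$ is assumed, and there is no quantitative condition on the chains. The necessity is the result quoted above. The sufficiency follows by $L^2$ methods from the next statement.

\begin{theorem}\label{mainpsh}
If $M$ satisfies \eqref{nec}, there is a continuous psh function $u$ on $\CC^n$ with $u(\ze) \le H(\im \ze)$ and $L_\infty(u) = M$.
\end{theorem}

As in \cite{HS89}, we follow an infinite chain in $M$ and patch regularizations of its members by a partition of unity in $\log \abs{\ze}$. In the unrestricted problem, the resulting errors in the Levi form are absorbed by a strictly psh function of size $o(\abs{\ze})$. Such a correction is unbounded on $\RR^n$, so it is not available here. Moreover, every element of $\PH$ is harmonic on the half-planes that make up $\CR$, so there is no positivity to spare along them, although infinitely many jumps have to be made.

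Our way around this is to make no jumps near $\CR$. We average over $\GL(n, \RR)$ so that $H$ is replaced by a real analytic function $G$. Near $\CR$, the imaginary part of the holomorphic extension of $G$ lies below \emph{all} the averaged elements of $\PH$, up to an error of third order (Proposition~\ref{lower}). We use this one function in a thin cone around $\CR$, whatever the chain does. Outside that cone there is enough strict plurisubharmonicity for any number of slow jumps. Only the changes of regularization have a cost along $\CR$, and these costs can be made summable.

Theorem~\ref{main} shows that the asymptotics of a Fourier--Laplace transform can be as complicated as the dynamics allows.

\begin{theorem}[=Corollary~\ref{flows}]
Let $n \ge 2$. Every chain recurrent flow on a nonempty compact connected metric space is topologically conjugate to the flow $T^s$ on $L_\infty(\log \abs{\hat f})$, for some distribution $f$ whose support has the unit ball of $\RR^n$ as its convex hull.
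\end{theorem}

Section 2 collects what we need on chains and on approximation by entire functions. Section 3 treats the regularization and proves the lower bound. Section 4 contains the estimates for Levi forms. In Section 5 we prove Theorems~\ref{mainpsh} and~\ref{main}, and Section 6 gives two applications.

\section{Plurisubharmonic functions and limit sets}

We refer to \cite{H94} for the basic theory of psh functions. The following \textbf{notation} is used throughout.

\begin{itemize}
\item We write $\ze = \xi + i\eta$ with $\xi, \eta \in \RR^n$. The dot denotes the complex bilinear scalar product. A function of $\eta$, such as $H$, is also regarded as a function of $\ze$.

\item For $\eta \neq 0$ we put
$$ y = \abs{\eta}, \quad e = \eta / y, \quad w = \xi \cdot e + iy, \quad \xi' = \xi - (\xi \cdot e) e, \quad p = \abs{\xi'} . $$
Thus $\ze = w e + \xi'$ and $\abs{\ze}^2 = \abs{w}^2 + p^2$.

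\item We put $\theta = p / \abs{\ze} \in [0,1)$, so that $y \theta = \abs{\xi \wedge \eta} / \abs{\ze}$. A set defined by conditions on $\theta$ is a subset of $\CC^n \setminus \RR^n$. In particular, $\{ \theta > 0 \} = \CC^n \setminus \CR$.

\item $C$ denotes a constant whose value may change from line to line.
\end{itemize}

\subsection{Compactness}

We use two standard facts \cite[\S 3.2]{H94}. A sequence of psh functions on $\CC^n$ that is locally uniformly bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\rm loc}$ to a psh function. Further, if $v_\nu \to v$ in $L^1_{\rm loc}$ and $\ze_\nu \to \ze$, then
\begin{equation}\label{hartogs}
 \limsup v_\nu(\ze_\nu) \le v(\ze).
\end{equation}
Since $v(0) = 0$ for $v \in \PH$, it follows that $\PH$ is compact. It is also convex and invariant, and $(s, v) \mapsto T^s v$ is continuous.

\subsection{Chains}

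The next lemma puts chain recurrence in the form in which we use it (cf. \cite{HS89}).

\begin{lemma}\label{chain}
Let $M$ satisfy \eqref{nec} and let $\delta > 0$. There are a map $\gamma : [0, \infty) \to M$, elements $v_k \in M$, and a smooth locally finite partition of unity $(\tau_k)$ on $\RR$ with the following properties.
\begin{enumerate}
\item The set of cluster points of $\gamma(s)$ as $s \to \infty$ is $M$.
\item At most two of the $\tau_k$ are nonzero near any point. The sum $\sum_k (\abs{\tau_k'} + \abs{\tau_k''})$ is at most $\delta$ on $\RR$ and tends to $0$ at $+\infty$.
\item Fix $S > 0$. For large $s$, at most two of the sets $\supp \tau_k$ meet $[s - S, s + S]$, and for these $k$ we have $\dist(T^s v_k, \gamma(s)) \to 0$ as $s \to \infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $v \in M$ and $\ep, S > 0$. The set of endpoints of $(\ep, S)$-chains from $v$ is nonempty and open in $M$. It is also closed: a chain from $v'$ to $v'$ remains a chain when its initial point is moved slightly, so it can be appended to any chain that ends close enough to $v'$. As $M$ is connected, any two points of $M$ are joined by an $(\ep, S)$-chain.

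We concatenate chains with $\ep \to 0$ and $S \to \infty$ through a sequence that clusters at every point of $M$. This gives $g_k \in M$ and $\ell_k \to \infty$, $\ell_k > 0$, such that $\dist(T^{\ell_k} g_k, g_{k+1}) \to 0$ and $(g_k)$ clusters at every point of $M$. Put $s_0 = 0$, $s_k = \ell_1 + \cdots + \ell_k$ and $v_k = T^{-s_{k-1}} g_k$. Define $\gamma(s) = T^s v_k$ for $s_{k-1} \le s < s_k$. Then (1) holds.

The flow is uniformly continuous on $[-S, S] \times M$ for every $S$. Hence there are numbers $\Lambda_k \to \infty$ with $0 < 4\Lambda_k \le \min(\ell_k, \ell_{k+1})$ and
$$ \sup_{\abs{s - s_k} \le 2 \Lambda_k} \dist(T^s v_k, T^s v_{k+1}) \to 0 . $$
Let $\tau_k$ fall from $1$ to $0$ on $[s_k - \Lambda_k, s_k + \Lambda_k]$, as a rescaling of a fixed smooth profile, with $\tau_{k+1} = 1 - \tau_k$ there. Outside these intervals all the $\tau_k$ are locally constant. Then (3) holds, and the first two derivatives are $O(1/\Lambda_k)$ on the $k$-th interval. Finally, for a large $k_0$ we replace $\tau_{k_0}$ by $\sum_{k \le k_0} \tau_k$ and discard the indices $k < k_0$. This gives (2).
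\end{proof}

\subsection{Approximation by entire functions}

Results of the following kind are due to Sigurdsson \cite{S86} and H\"ormander--Sigurdsson \cite{HS98}. We include a short proof which uses, as in \cite{D92}, the Ohsawa--Takegoshi theorem for a point \cite{OT}, \cite{O88}. In the form we need, it says that for $u$ psh on $\CC^n$ and $u(z) > -\infty$, there is an entire function $F$ with
\begin{equation}\label{OT}
 F(z) = e^{u(z)}, \qquad \int_{\CC^n} \frac{\abs{F(\ze)}^2 e^{-2u(\ze)}}{(1 + \abs{\ze - z}^2)^{n+1}} \, dV(\ze) \le C_n .
\end{equation}

\begin{proposition}\label{entire}
Let $u \le H$ be a continuous real valued psh function on $\CC^n$. There is a distribution $f \ne 0$ supported in $K$ with $L_\infty(\log \abs{\hat f}) = L_\infty(u)$.
\end{proposition}

\begin{proof}
Let $\mathcal H$ be the Hilbert space of entire functions $F$ for which the integral $\int \abs{F}^2 e^{-2u} (1 + \abs{\ze}^2)^{-n-1} dV$ is finite. By the mean value inequality, each $F \in \mathcal H$ satisfies
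\begin{equation}\label{upper}
 \log \abs{F(\ze)} \le \sup_{\abs{z - \ze} \le 1} u(z) + (n+1) \log(1 + \abs{\ze}) + C .
\end{equation}
So $F$ obeys \eqref{pws} and is the transform of a distribution supported in $K$. By \eqref{OT} and the inequality $1 + \abs{\ze - z}^2 \le 2 (1 + \abs{\ze}^2)(1 + \abs{z}^2)$, evaluation at $z$ has norm $\mathcal N(z) \ge C^{-1} e^{u(z)} (1 + \abs{z})^{-n-1}$ on $\mathcal H$.

For $m \ge 1$, cover the shell $2^m \le \abs{\ze} \le 2^{m+1}$ by $O(m^{2n})$ closed balls of radius $2^m / m$ centered in it. List all these balls as $D_1, D_2, \ldots$ in order of increasing $m$, and let $z_j$ be a maximum point of $u$ on $D_j$. Then $j = o(\abs{z_j})$.

Choose unit vectors $F_j \in \mathcal H$ with $\abs{F_j(z_j)} = \mathcal N(z_j)$. In the series $F = \sum_j \pm 3^{-j} F_j$, choose the signs successively so that the $j$-th partial sum has modulus at least $3^{-j} \mathcal N(z_j)$ at $z_j$. The later terms contribute at most half of this, whence
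\begin{equation}\label{lowerF}
 \log \abs{F(z_j)} \ge u(z_j) - o(\abs{z_j}).
\end{equation}

Let $s_\nu \to \infty$. After passing to a subsequence, $T^{s_\nu} u$ converges to a psh function $v$ in $L^1_{\rm loc}$ and almost everywhere. Let $\ze \neq 0$ be a point of convergence with $v(\ze) > -\infty$, and choose $j_\nu$ with $e^{s_\nu} \ze \in D_{j_\nu}$. Then $\ze_\nu = e^{-s_\nu} z_{j_\nu}$ tends to $\ze$, and \eqref{lowerF} gives
$$ \liminf (T^{s_\nu} \log \abs{F})(\ze_\nu) \ge v(\ze). $$
So a further subsequence of $T^{s_\nu} \log \abs{F}$ converges to a psh function $g$, and $g \ge v$ almost everywhere by \eqref{hartogs}. On the other hand, $g \le v$ almost everywhere by \eqref{upper} and \eqref{hartogs}. Hence $g = v$. As the sequence $(s_\nu)$ was arbitrary, the two limit sets coincide.
\end{proof}

\section{Regularization by the real linear group}

In this section and the next, $n \ge 2$. The group $\GL(n, \RR)$ acts on $\CC^n$ and preserves both $\RR^n$ and $\CR$. Averaging over a linear group is a standard way to regularize psh functions of finite order (cf. \cite{S86}), and the behavior of $\PH$ near $\CR$ is a main subject of \cite{HS98}. We prove here all the estimates that we use.

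\subsection{Averages}

Let $dg$ be a Haar measure on the unimodular group $\GL(n, \RR)$. For a real function $\vp \in C_0^\infty(\GL(n, \RR))$, put
$$ R_\vp v(\ze) = \int v(g\ze) \vp(g) \, dg . $$
This operator commutes with $T^s$.

\begin{lemma}\label{mean}
For every compact $E \subset \GL(n, \RR)$ there is a constant $C$ such that
$$ \int_E (H - v)(g\ze) \, dg \le C \, \frac{\abs{\xi \wedge \eta}}{\abs{\ze}}, \qquad v \in \PH, \ \ze \neq 0 . $$
In particular, $\abs{R_\vp v - R_\vp H} \le C_\vp \, y \theta$ and $\abs{R_\vp v} \le C_\vp \, y$ for all $v \in \PH$.
\end{lemma}

\begin{proof}
Put $\psi = H - v \ge 0$. If $z \in \CR$, then $v(z) = H(\im z)$. Since $v$ is subharmonic and $H$ is Lipschitz, the mean of $\psi$ over a ball of radius $t$ centered at $z$ is at most $Ct$.

Write $\ze = e^{i\alpha}(a + ib)$ with $a, b \in \RR^n$ orthogonal and $\abs{a} \ge \abs{b}$. Then $\abs{a}\abs{b} = \abs{\xi \wedge \eta}$, so $\abs{b} \le \sqrt 2 \, \abs{\xi \wedge \eta} / \abs{\ze}$. If $b = 0$, the integrand vanishes. Otherwise $X = ga / \abs{a}$ and $Y = gb / \abs{b}$ are two columns of the matrix $gk$, for an orthogonal matrix $k$. On $E$ the Haar measure is dominated by Lebesgue measure. So, with $\rho$ depending only on $E$, the integral is at most
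$$ C \int_{\abs{X}, \abs{Y} \le \rho} \psi \big( e^{i\alpha} (\abs{a} X + i \abs{b} Y) \big) \, dX \, dY . $$
Substitute $X = X' + (\abs{b} / \abs{a}) X''$ and average over $\abs{X''} \le \rho$. We obtain the bound
$$ C \int_{\abs{X'} \le 2\rho} \int_{\abs{X''}, \abs{Y} \le \rho} \psi \big( e^{i\alpha} \abs{a} X' + e^{i\alpha} \abs{b} (X'' + iY) \big) \, dX'' \, dY \, dX' . $$
The point $e^{i\alpha} \abs{a} X'$ lies in $\CR$, so the inner integral is at most $C \abs{b}$.
\end{proof}

For a real $n \times n$ matrix $A$, let $X_A f(\ze) = \frac{d}{dt} f(e^{tA} \ze) \vert_{t = 0}$. By the invariance of $dg$, the function $g \mapsto R_\vp v(g\ze)$ is smooth for every $\ze$, and
\begin{equation}\label{XA}
 X_A R_\vp v = R_{\vp_A} v, \qquad \vp_A(g) = \frac{d}{dt} \vp(g e^{-tA}) \Big\vert_{t = 0} .
\end{equation}
Note that $\vp_A$ depends linearly on $A$.

\begin{definition}
A smooth function $f$ on an open subset of $\CC^n \setminus \RR^n$ is \emph{$N$-moderate} if
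$$ \abs{f} \le N y, \qquad \abs{\partial_\xi f} \le N y / \abs{\ze}, \qquad \abs{\partial_\eta f} \le N . $$
We call it \emph{moderate} if this holds for some $N$.
\end{definition}

\begin{lemma}\label{moderate}
For $v \in \PH$, the function $R_\vp v$ is continuous on $\CC^n$ and smooth on $\{ \theta > 0 \}$. For each $\ld > 0$ it is $N$-moderate on $\{ \theta > \ld \}$, with $N$ independent of $v$. It is psh if $\vp \ge 0$.
\end{lemma}

\begin{proof}
When $\theta > 0$, the vectors $\xi$ and $\eta$ are linearly independent, so $g \mapsto g\ze$ is a submersion. This gives the smoothness. Continuity at the points of $\CR$ follows from Lemma~\ref{mean}.

Given $a, b \in \RR^n$, define $A$ by $Ae = b / y$ and $A\xi' = a - (\xi \cdot e) b / y$, and by $A = 0$ on the orthogonal complement of $e$ and $\xi'$. Then $A\ze = a + ib$. On $\{ \theta > \ld \}$ we have $\lVert A \rVert \le C \ld^{-1} (\abs{a} / \abs{\ze} + \abs{b} / y)$. By \eqref{XA} and Lemma~\ref{mean}, the derivative of $R_\vp v$ in the direction $a + ib$ has modulus at most $C \lVert A \rVert y$, as required. The last assertion holds because $R_\vp v$ is then an average of psh functions.
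\end{proof}

\subsection{Holomorphic extension of supporting functions}

Let $\cA$ be the space of functions on $\RR^n \setminus \{0\}$ given by finite sums
$$ G(\eta) = \sum_m P_m(\eta) \abs{\eta}^{1-m}, $$
where $P_m$ is a real homogeneous polynomial of degree $m$. On the open cone $\Gamma = \{ \theta < 1/2 \}$ we have $p / \abs{w} < 1 / \sqrt 3$. Hence
$$ r(\ze) = w \, (1 + p^2 / w^2)^{1/2}, $$
with the principal branch, is a continuous nonvanishing square root of $\ze \cdot \ze = w^2 + p^2$. It is therefore holomorphic on $\Gamma$. For $G \in \cA$ we put
$$ \widetilde G(\ze) = \sum_m P_m(\ze) \, r(\ze)^{1-m}, \qquad \ze \in \Gamma . $$

If $\xi' = p \nu$ with $\nu$ a unit vector orthogonal to $e$, then
\begin{equation}\label{slice}
 \widetilde G(\ze) = w \, g(p / w),
\end{equation}
where $g(z)$ is the holomorphic extension to $\abs{z} < 1$ of $G(e + z\nu)$, $z \in \RR$. Thus $\widetilde G$ depends only on $G$. The space $\cA$ is stable under $X_A$, and $X_A \widetilde G = \widetilde{X_A G}$, as one sees by differentiating $\abs{\eta}^2 = \eta \cdot \eta$ and $r^2 = \ze \cdot \ze$.

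\begin{lemma}\label{ext}
For $G \in \cA$, the function $\im \widetilde G$ is pluriharmonic, moderate and positively homogeneous of degree one on $\Gamma$, and
$$ \abs{\im \widetilde G - G} \le C y \theta^2 . $$
Moreover, $y - \im r \ge y \theta^2 / 4$ when $\theta$ is small enough.
\end{lemma}

\begin{proof}
Write $g(z) = \sum c_k z^k$. The $c_k$ are real, $c_0 = G(e)$, and $\abs{c_k} \le C (4/3)^k$ uniformly in $e$ and $\nu$. By \eqref{slice},
$$ \im \widetilde G(\ze) = G(\eta) + \sum_{k \ge 2} c_k p^k \im (w^{1-k}), \qquad \abs{\im (w^{1-k})} \le (k-1) \frac{y}{\abs{w}^{k}} . $$
This gives the first estimate. For $G = \abs{\eta}$ we have $\widetilde G = r$ and $c_2 = 1/2$. So $y - \im r = y p^2 / (2 \abs{w}^2) + O(y \theta^3)$, which gives the last one.

Each derivative $\partial \widetilde G / \partial \ze_k$ is homogeneous of degree zero in $(\ze, r)$. It is therefore of the form $g_k(p / w)$, where $g_k$ is holomorphic in the unit disc, real on the real axis, and bounded on $\abs{z} \le 3/4$ uniformly in $e$ and $\nu$. So it is bounded on $\Gamma$, and its imaginary part is $O(\abs{\im(p / w)}) = O(y / \abs{\ze})$. By the Cauchy--Riemann equations, $\im \widetilde G$ is moderate.
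\end{proof}

\begin{lemma}\label{kernels}
Given positive numbers $\ep_j$, there are nonnegative kernels $\vp_j \in C_0^\infty(\GL(n, \RR))$ such that the operators $R_j = R_{\vp_j}$ satisfy
$$ R_j H \in \cA, \qquad \abs{R_j H - H} \le \ep_j \abs{\eta}, $$
and $R_j v \to v$ in $L^1_{\rm loc}$, uniformly for $v \in \PH$.
\end{lemma}

\begin{proof}
Take a smooth probability density $\vp^0$ supported near the identity of $\GL(n, \RR)$. Take also the probability density $q(k) = c_N (n + \operatorname{tr} k)^N$ on $\SO(n)$. Put $\vp(g) = \int_{\SO(n)} \vp^0(g k^{-1}) q(k) \, dk$. Then
$$ R_\vp H(\eta) = \int_{\SO(n)} (R_{\vp^0} H)(k\eta) \, q(k) \, dk . $$
Since $q$ is a polynomial, the rotations of $R_\vp H$ span a space of finite dimension. So $R_\vp H$ is a finite sum of spherical harmonics on the unit sphere, and $R_\vp H \in \cA$.

As $\supp \vp^0$ shrinks and $N \to \infty$, the probability measures $\vp \, dg$ are supported in a fixed compact set and concentrate at the identity. The other assertions follow, because $H$ is continuous, the group acts continuously on $L^1_{\rm loc}$, and $\PH$ is compact.
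\end{proof}

\subsection{A pluriharmonic lower bound}

The following is the key estimate.

\begin{proposition}\label{lower}
Let $\vp \ge 0$ be such that $G = R_\vp H$ lies in $\cA$. There is a constant $C$ such that, for all $v \in \PH$,
$$ - C y \theta^3 \le R_\vp v - \im \widetilde G \le C y \theta^2 \qquad \text{on } \{ \theta \le 1/20 \} . $$
\end{proposition}

\begin{proof}
The function $f = R_\vp v - \im \widetilde G$ is continuous and psh on $\Gamma$, and it vanishes where $\theta = 0$. Since $R_\vp v \le G$, Lemma~\ref{ext} gives $f \le C y \theta^2$ on all of $\Gamma$.

Next, write
$$ X_A^2 f = X_A^2 (R_\vp v - R_\vp H) + \big( X_A^2 G - \im \widetilde{X_A^2 G} \big). $$
We apply \eqref{XA} and Lemma~\ref{mean} to the first term, and Lemma~\ref{ext} to the second. Both terms are quadratic in $A$, so
\begin{equation}\label{second}
 \abs{X_A^2 f} \le C \lVert A \rVert^2 y \theta \qquad \text{on } \Gamma .
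\end{equation}

Now fix $\ze$ with $0 < \theta \le 1/20$. From here on $y, e, w, p, \theta$ refer to this point. Put
$$ e' = e + \re(1/w) \, \xi', \qquad \mu = \im(1/w) \, \xi', \qquad \ze(z) = w (e' + z \mu), $$
where $z = s + it$ and $\abs{z} < 2$. Then $\ze(i) = \ze$, and $\ze(z) \in \CR$ for real $z$. We have $\abs{\mu} = p y / \abs{w}^2 \le 2\theta$ and $\abs{\ze(z) - \ze} \le 3 \abs{w} \abs{\mu} \le y / 5$. Also
$$ \abs{\re \ze(z) \wedge \im \ze(z)} = \abs{w}^2 \, \abs{t} \, \abs{e \wedge \mu} = \abs{t} \, p y . $$
It follows that
\begin{equation}\label{along}
 \tfrac45 y \le \abs{\im \ze(z)} \le \tfrac65 y, \qquad \theta(\ze(z)) \le 2 \abs{t} \theta .
\end{equation}
In particular $\ze(z) \in \Gamma$, and $h(z) = f(\ze(z))$ is continuous and subharmonic.

Define a real matrix $A$ by $Ax = (e \cdot x) \mu$. Then $Ae' = \mu$, $A\mu = 0$ and $\lVert A \rVert = \abs{\mu}$. Hence $e^{sA} \ze(z) = \ze(z + s)$ for real $s$. By \eqref{second} and \eqref{along},
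$$ \abs{\partial_s^2 h} \le b := C y \theta^3 . $$
As $h$ is subharmonic, $\partial_t^2 h \ge -b$ in the sense of distributions. By continuity, the function $k(t) = h(it) + b t^2 / 2$ is convex on $(-2, 2)$.

We have $k(0) = 0$. By \eqref{along} and the upper bound for $f$, we also have $k(t) \le C' t^2$ for some $C'$. A convex function with these properties has its minimum at $0$. Thus $k(1) \ge 0$, that is, $f(\ze) \ge -b/2$.
\end{proof}

\section{Levi forms near the real space}

For $Z \in \CC^n$, let $\LL f(Z)$ be the Laplacian of $t \mapsto f(\ze + tZ)$ at $t = 0 \in \CC$. This Hermitian form in $Z$ is four times the Levi form of $f$. At a point $\ze \notin \RR^n$ we write $Z = c e + Z'$ with $c \in \CC$ and $Z' \cdot e = 0$. We measure $\LL f$ against
$$ Q_1 = \frac{\abs{Z'}^2}{y}, \qquad Q_2 = \frac{y \abs{c}^2}{\abs{\ze}^2} . $$
Note that
\begin{equation}\label{Q}
 \LL y = Q_1, \qquad \frac{\abs{Z'}^2}{\abs{\ze}} \le Q_1, \qquad \frac{\abs{c} \abs{Z'}}{\abs{\ze}} = \sqrt{Q_1 Q_2} .
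\end{equation}

Let $Df$ denote the derivative of $f$ at $\ze$ in the direction $we$. If $f$ is $N$-moderate, then $\abs{Df} \le 2Ny$. If $f$ is positively homogeneous of degree one, Euler's identity gives
\begin{equation}\label{euler}
 Df = f - \xi' \cdot \partial_\xi f .
\end{equation}

From now on, a function $\chi$ on $\RR$ is regarded as a function on $\CC^n \setminus \{0\}$ by evaluating it at $\log \abs{\ze}$. The same applies to its derivatives $\chi'$ and $\chi''$.

\subsection{Radial cut-off functions}

\begin{lemma}\label{comm}
Let $f$ be $N$-moderate and let $\chi \in C^2(\RR)$. Then
$$ \LL(\chi f) - \chi \LL f = \frac{2 \chi' (Df + \theta^2 f) + \chi'' (1 - \theta^2) f}{y} \, Q_2 + \mathcal E, $$
where $\abs{\mathcal E} \le C N (\abs{\chi'} + \abs{\chi''}) (Q_1 + \sqrt{Q_1 Q_2})$ and $C$ depends only on $n$. In particular,
\begin{equation}\label{commabs}
 \abs{\LL(\chi f) - \chi \LL f} \le C N (\abs{\chi'} + \abs{\chi''}) (Q_1 + Q_2).
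\end{equation}
\end{lemma}

\begin{proof}
The left side of the identity is a Hermitian form in $Z$. By the product rule, its coefficients are bounded by $C N (\abs{\chi'} + \abs{\chi''}) / \abs{\ze}$. By \eqref{Q}, the terms that involve $Z'$ can be put into $\mathcal E$.

It remains to compute the value of the form at $Z = e$. On the line $w \mapsto we + \xi'$ we have $\log \abs{\ze} = \frac12 \log(\abs{w}^2 + p^2)$. On this line $\chi$ has gradient $\chi' w / \abs{\ze}^2$ and Laplacian $(\chi'' (1 - \theta^2) + 2 \chi' \theta^2) / \abs{\ze}^2$. The formula follows.
\end{proof}

\subsection{Two sources of positivity}

The first correction has a positive $Q_2$ term everywhere, including on $\CR$, but its total supply $\int m$ is finite.

\begin{lemma}\label{omega}
Let $m \in C^1(\RR)$ be nonnegative and integrable, with $\abs{m'} \le m$. Put $\omega(s) = \int_s^\infty m$. Then
$$ \LL(- \omega y) \ge \tfrac12 m \, Q_2 - C_0 \, \omega \, Q_1, $$
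where $C_0$ depends only on $n$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{comm} with $f = y$ and $\chi = -\omega$. Since $Dy = y$, the coefficient of $Q_2$ there is at least $2m - \abs{m'} \ge m$. So
$$ \LL(-\omega y) \ge -\omega Q_1 + m Q_2 - C m (Q_1 + \sqrt{Q_1 Q_2}) \ge \tfrac12 m Q_2 - (\omega + C m) Q_1 . $$
Finally, $m(s + t) \ge e^{-t} m(s)$ for $t \ge 0$, so $m \le \omega$.
\end{proof}

The second correction is invariant under $T^s$, so it is never used up, but it helps only away from $\CR$.

\begin{lemma}\label{sigma}
The function $\sigma = y \theta^2$ is smooth and moderate on $\CC^n \setminus \RR^n$. For $0 < \ld < 1$,
$$ - \LL \sigma \ge 4 \ld^4 Q_2 - C_1 \ld^{-4} Q_1 \qquad \text{on } \{ \theta \ge \ld \}, $$
where $C_1$ depends only on $n$.
\end{lemma}

\begin{proof}
From the formula $\sigma = (y \abs{\xi}^2 - (\xi \cdot \eta)^2 / y) / \abs{\ze}^2$ we get
$$ \abs{\partial_\xi^\alpha \partial_\eta^\beta \sigma} \le C_{\alpha\beta} \, y^{1 - \abs{\beta}} \abs{\ze}^{-\abs{\alpha}} . $$
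So $\sigma$ is moderate, and all its second derivatives are $O(1 / \abs{\ze})$ except for the block $\sigma_{\eta\eta}$, which is $O(1/y)$. The numerator in the formula is homogeneous of degree one in $\eta$, so $\eta \cdot \partial_\eta \sigma - \sigma = -2 y^2 \sigma / \abs{\ze}^2$. Differentiating this in $\eta$ gives $\sigma_{\eta\eta} \, \eta = O(y^2 / \abs{\ze}^2)$, and hence $\sigma_{\eta\eta} \, e = O(1 / \abs{\ze})$. Thus the terms of $\LL\sigma$ that involve $Z'$ are bounded by $C (Q_1 + \sqrt{Q_1 Q_2})$.

On the line $w \mapsto we + \xi'$ we have $\sigma = p^2 \im w / (\abs{w}^2 + p^2)$ near $\ze$. The Laplacian of this function is $-8 p^4 y / \abs{\ze}^6$. Therefore
$$ -\LL\sigma \ge 8 \theta^4 Q_2 - C (Q_1 + \sqrt{Q_1 Q_2}), $$
and the lemma follows from the inequality of arithmetic and geometric means.
\end{proof}

\section{Functions with a prescribed limit set}

In \S\ref{blocksec} and \S\ref{patchsec} we assume that $n \ge 2$ and that $0$ is an interior point of $K$. Choose $\ep_0 > 0$ with $H \ge 10 \ep_0 \abs{\eta}$, and put $\ep_j = 2^{-j} \ep_0$.

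\subsection{Building blocks}\label{blocksec}

At the $j$-th stage of the construction, an element $v \in \PH$ is replaced by a function $U_j v$ away from $\CR$. Near $\CR$ it is replaced by a function $B_j$ which does not depend on $v$.

\begin{proposition}\label{blocks}
There are decreasing sequences $\beta_j, \ld_j \to 0$ $(j \ge 1)$ with $\beta_1 \le 1/20$ and $0 < \ld_j < \beta_{j+1} / 2$, positive constants $c_j$ and $N_j$, continuous functions $U_j v$ on $\CC^n \setminus \RR^n$ for $v \in \PH$, and functions $B_j$ on $\Gamma$, such that the following hold for all $v \in \PH$.
\begin{enumerate}
\item We have $T^s U_j v = U_j T^s v$, $U_j v \le H$ and $\abs{U_j v} \le N_j y$. Moreover $U_j v \to v$ in $L^1_{\rm loc}(\CC^n)$, uniformly in $v$.
\item On $\{ \theta > \ld_{j+1} / 2 \}$, the function $U_j v$ is $N_j$-moderate and
$$ \LL U_j v \ge \ep_j Q_1 + c_j Q_2 . $$
\item $B_j$ is $N_j$-moderate and $\LL B_j = \ep_j Q_1$. On $\{ \theta \le \beta_j \}$ we have $B_j \le H$.
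\item On $\{ \theta \le \beta_{j+1} \}$, both $B_{j+1} - B_j$ and $D(B_{j+1} - B_j)$ are nonnegative.
\item We have $U_j v > B_j$ if $\beta_{j+1} / 2 \le \theta \le \beta_j$, and $U_j v < B_j$ if $\theta \le \ld_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $R_j$ from Lemma~\ref{kernels}, and put
$$ G_j = (1 - 2^{-j}) R_j H \in \cA, \qquad H_j = G_j + 2 \ep_j y . $$
Then $H_j - (1 - 2^{-j}) H$ lies between $\ep_j y$ and $3 \ep_j y$. Since $2^{-j} H \ge 10 \ep_j y$, we get
\begin{equation}\label{mono}
 H_j \le H, \qquad H_{j+1} - H_j \ge \ep_j y .
\end{equation}
With positive constants $d_j$ and $\kappa_j \le \ep_j / 16$ to be chosen, define
\begin{align*}
 U_j v &= (1 - 2^{-j}) R_j v + (2 \ep_j - d_j) y - \kappa_j \sigma, \\
 B_j &= \im \widetilde G_j + \ep_j \im r + \ep_j y .
\end{align*}

By Proposition~\ref{lower} and Lemma~\ref{ext}, for small $\theta$ we have
\begin{equation}\label{compare}
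 \tfrac{3}{16} \ep_j \theta^2 - E_j \theta^3 - d_j \le \frac{U_j v - B_j}{y} \le E_j \theta^2 - d_j ,
\end{equation}
where the constant $E_j$ does not depend on $v$, $d_j$ or $\kappa_j$. Lemma~\ref{ext} also shows that $B_j$ is moderate, that $\LL B_j = \ep_j Q_1$, and that $B_j = H_j + O(y \theta^2)$. So $D B_j = H_j + O(y \theta)$ by \eqref{euler}.

We now choose the parameters in order.

First choose $\beta_j$ decreasing to $0$, so small that \eqref{compare} holds for $\theta \le \beta_j$, that $E_j \beta_j \le \ep_j / 16$, and that (4) holds. The last requirement can be met by \eqref{mono}. Then
\begin{equation}\label{compare2}
 U_j v - B_j \ge y \, ( \ep_j \theta^2 / 8 - d_j ) \qquad \text{on } \{ \theta \le \beta_j \} .
\end{equation}

Next put $d_j = \ep_j \beta_{j+1}^2 / 64$, and choose a decreasing sequence $\ld_j < \beta_{j+1} / 2$ with $E_j \ld_j^2 < d_j$. Then (5) follows from \eqref{compare} and \eqref{compare2}.

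Finally, choose $\kappa_j \le \ep_j / 16$ so small that $\kappa_j C_1 (\ld_{j+1} / 2)^{-4} \le \ep_j / 2$. Since $R_j v$ is psh and $d_j \le \ep_j / 2$, Lemmas~\ref{moderate} and~\ref{sigma} give (2).

We have $U_j v + d_j y \le H_j \le H$. Together with \eqref{compare2}, this gives $B_j \le H$ on $\{ \theta \le \beta_j \}$ and completes (3). The rest of (1) follows from Lemmas~\ref{mean} and~\ref{kernels}.
\end{proof}

\subsection{Patching}\label{patchsec}

\begin{proposition}\label{patch}
Theorem~\ref{mainpsh} holds when $n \ge 2$ and $0$ is an interior point of $K$.
\end{proposition}

\begin{proof}
\emph{Step 1: the form of the construction.} Let $\gamma$, $v_k$, $\tau_k$ be as in Lemma~\ref{chain}, with $\delta$ to be fixed below. We shall choose disjoint compact intervals $I_1, I_2, \ldots$, arranged from left to right, of lengths $L_j \ge 2$.

These intervals determine a smooth partition of unity $(\chi_j)_{j \ge 1}$ on $\RR$. To the left of $I_1$ we take $\chi_1 = 1$. On $I_j$ the function $\chi_{j+1}$ increases from $0$ to $1$, as a rescaling of a fixed profile, and $\chi_j = 1 - \chi_{j+1}$. Between $I_j$ and $I_{j+1}$ we take $\chi_{j+1} = 1$. Thus
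\begin{equation}\label{chi}
 0 \le \chi_{j+1}' \le C / L_j, \qquad \abs{\chi_{j+1}''} \le C / L_j^2 \qquad \text{on } I_j .
\end{equation}
Let $J_j = (\sup I_{j-1}, \inf I_{j+1})$, with $\sup I_0 = -\infty$, and let
$$ O_j = \{ \ze \notin \RR^n : \log \abs{\ze} \in J_j \}. $$
The open sets $O_j$ cover $\CC^n \setminus \RR^n$, and only $\chi_j$ and $\chi_{j+1}$ are nonzero on $O_j$.

We shall also choose $m$ and $\omega$ as in Lemma~\ref{omega}, with
\begin{equation}\label{small}
 C_0 \, \omega \le \ep_{j+1} / 2 \qquad \text{on } J_j .
\end{equation}
Given these data, put
$$ V = \sum_{l, k} \chi_l \tau_k \, U_l v_k - \omega y \quad \text{on } \CC^n \setminus \RR^n, \qquad W = \sum_l \chi_l B_l - \omega y \quad \text{on } \Gamma . $$

\smallskip
\emph{Step 2: when $V$ is psh.} Consider the set $O_j \cap \{ \theta > \ld_{j+1} / 2 \}$. Near each of its points at most four terms occur in $V$, and Proposition~\ref{blocks}(2) applies to all of them. Suppose that the first two derivatives of all the $\chi_l$ and $\tau_k$ are bounded on $J_j$ by $\delta_j \le 1$. Then \eqref{commabs}, Lemma~\ref{omega} and \eqref{small} give
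$$ \LL V \ge \tfrac12 \ep_{j+1} Q_1 + \min(c_j, c_{j+1}) Q_2 - C (N_j + N_{j+1}) \delta_j (Q_1 + Q_2) . $$
We fix $\delta_j > 0$ so small that the right side is nonnegative. This choice depends only on the constants of Proposition~\ref{blocks}.

\smallskip
\emph{Step 3: when $W$ is psh.} Consider the set $O_j \cap \{ \theta < \beta_{j+1} \}$. Here
$$ W = B_j + \chi f - \omega y, \qquad \chi = \chi_{j+1}, \quad f = B_{j+1} - B_j . $$
By Proposition~\ref{blocks}(4), the term $2 \chi' (Df + \theta^2 f)$ in Lemma~\ref{comm} is nonnegative. So, with $N = N_j + N_{j+1}$, the bounds \eqref{chi} give
$$ \LL(\chi f) - \chi \LL f \ge - \frac{CN}{L_j^2} Q_2 - \frac{CN}{L_j} (Q_1 + \sqrt{Q_1 Q_2}) \ge - \tfrac12 \ep_{j+1} Q_1 - \frac{b_j}{L_j^2} Q_2 . $$
The second inequality holds as soon as $CN / L_j \le \ep_{j+1} / 4$, with a constant $b_j > 0$ that does not depend on $L_j$. The left side vanishes when $\log \abs{\ze} \notin I_j$.

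We also have $\LL B_j + \chi \LL f \ge \ep_{j+1} Q_1$. By Lemma~\ref{omega} and \eqref{small}, it follows that $\LL W \ge 0$, provided that
\begin{equation}\label{large}
 m \ge 2 b_j / L_j^2 \qquad \text{on } I_j .
\end{equation}

\smallskip
\emph{Step 4: the choices.} Take $L_j \ge 2$ so large that the bounds in \eqref{chi} are at most $\delta_j$, that the condition on $L_j$ in Step 3 holds, and that
$$ \mu_j := \frac{4 \pi b_j}{L_j} \le \frac{\ep_j}{40 \, C_0} . $$
Apply Lemma~\ref{chain} with $\delta = \delta_1$. Then place the intervals successively so far to the right that $\sum_k (\abs{\tau_k'} + \abs{\tau_k''}) \le \delta_j$ on $J_j$ for every $j$. Finally, put
$$ m = \sum_j m_j, \qquad m_j(s) = \frac{4 b_j}{L_j^2} \int_{I_j} \frac{dt}{\cosh(s - t)} . $$
Then $\abs{m_j'} \le m_j \le \mu_j$ and $\int_\RR m_j = \mu_j$. So $m$ satisfies the hypotheses of Lemma~\ref{omega}. Since $\int_0^1 dt / \cosh t > 1/2$ and $L_j \ge 2$, condition \eqref{large} holds.

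If $s \in J_j$ and $l < j$, then $s \ge \sup I_l + (j - 1 - l)$. Since $1 / \cosh t \le 2 e^{-t}$, this gives $\int_s^\infty m_l \le \mu_l e^{-(j-1-l)}$. Therefore, for $s \in J_j$,
$$ \omega(s) \le \sum_{l \ge j} \mu_l + \sum_{l < j} \mu_l e^{-(j-1-l)} \le \frac{\ep_j}{40 \, C_0} \Big( 2 + \frac{2}{1 - 2 e^{-1}} \Big) \le \frac{\ep_j}{4 C_0} . $$
This is \eqref{small}. So $V$ and $W$ are psh on the sets considered in Steps 2 and 3.

\smallskip
\emph{Step 5: the function $u$.} On $\Gamma$ we have $V - W = \sum_{l,k} \chi_l \tau_k (U_l v_k - B_l)$. By Proposition~\ref{blocks}(5), this difference is positive on $O_j \cap \{ \beta_{j+1} / 2 \le \theta \le \beta_{j+1} \}$ and negative on $O_j \cap \{ \theta \le \ld_{j+1} \}$. On $O_j$ we define
$$ u = \begin{cases} \max(V, W) & \text{if } \theta < \beta_{j+1}, \\ V & \text{if } \theta \ge \beta_{j+1} . \end{cases} $$
Thus $u$ equals $W$, $\max(V, W)$ and $V$, respectively, on the three open subsets of $O_j$ given by
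$$ \theta < \ld_{j+1}, \qquad \ld_{j+1} / 2 < \theta < \beta_{j+1}, \qquad \theta > \beta_{j+1} / 2 . $$
Hence $u$ is continuous and psh on $O_j$.

Only consecutive sets $O_j$ overlap. On $O_j \cap O_{j+1}$ we have $\chi_{j+1} = 1$, so $V > W$ there whenever $\beta_{j+2} \le \theta \le \beta_{j+1}$. The two definitions of $u$ therefore agree.

By Proposition~\ref{blocks}(1) and (3), we have $V \le u \le H$, and $\abs{u} \le C y$ on every bounded set. So $u$ extends continuously by $0$ to $\RR^n$. A real subspace of codimension $n \ge 2$ is polar in $\RR^{2n}$, hence removable for continuous subharmonic functions. Thus $u \circ A$ is subharmonic on $\CC^n$ for every $A \in \GL(n, \CC)$. This means that $u$ is psh on $\CC^n$.

\smallskip
\emph{Step 6: the limit set.} Let $s_\nu \to \infty$ be such that $\gamma(s_\nu)$ converges to some $v \in M$. Fix $S > 0$, and let $\Omega = \{ e^{-S} \le \abs{\ze} \le e^S \}$. We have
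$$ T^{s_\nu} V(\ze) = \sum_{l,k} (\chi_l \tau_k)(s_\nu + \log \abs{\ze}) \, (U_l T^{s_\nu} v_k)(\ze) - \omega(s_\nu + \log \abs{\ze}) \, y . $$
A bounded number of terms contribute on $\Omega$. Their indices $l$ tend to $\infty$, and their functions $T^{s_\nu} v_k$ tend to $v$ by Lemma~\ref{chain}(3). Since $\omega \to 0$ at $+\infty$, Proposition~\ref{blocks}(1) gives $T^{s_\nu} V \to v$ in $L^1(\Omega)$.

Now $T^{s_\nu} V \le T^{s_\nu} u \le H$. The first two of these functions differ only on a subset of $\Omega$ whose measure tends to $0$, because $\beta_j \to 0$ and $\CR$ is a null set. So $T^{s_\nu} u \to v$ in $L^1(\Omega)$ for every $S$. By the compactness property of \S 2.1, the convergence holds in $L^1_{\rm loc}(\CC^n)$.

Every sequence tending to $+\infty$ has a subsequence along which $\gamma$ converges. So $L_\infty(u)$ is the set of cluster points of $\gamma$, which is $M$.
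\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{mainpsh}]
Translating $K$ by $x_0$ adds the function $x_0 \cdot \eta$ to $H$ and to all elements of $\PH$. This function is pluriharmonic and fixed by $T^s$. So after a translation and a rotation we may assume that $K \subset \RR^d \times \{0\}$ and that $0$ is an interior point of $K$ in $\RR^d$.

Write $\ze = (\ze_I, \ze_{II}) \in \CC^d \times \CC^{n-d}$. An element of $\PH$ is bounded above for fixed $\ze_I$, so it does not depend on $\ze_{II}$. Thus $\PH$ is identified with the corresponding class on $\CC^d$. If $d \le 1$, this class consists of $H$ alone, and we take $u = H$. If $d \ge 2$, we apply Proposition~\ref{patch} on $\CC^d$ and regard the result as a function on $\CC^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The necessity of \eqref{nec} is due to \cite{HS89}, \cite{HS98}. Conversely, let $M$ satisfy \eqref{nec}. Theorem~\ref{mainpsh} and Proposition~\ref{entire} give a distribution $f$ supported in $K$ with $L_\infty(\log \abs{\hat f}) = M$. Let $H_f \le H$ be the supporting function of its support. For any $v \in M$, the bound \eqref{pws} gives $H(\eta) = v(i\eta) \le H_f(\eta)$. So the convex hull of $\supp f$ is $K$.
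\end{proof}

\section{Large limit sets}

We first show that a single distribution can exhibit every limit function compatible with the convex hull of its support.

\begin{corollary}
For every nonempty compact convex set $K \subset \RR^n$, there is a distribution $f$ whose support has convex hull $K$ and for which $L_\infty(\log \abs{\hat f}) = \PH$.
\end{corollary}

\begin{proof}
The set $\PH$ is compact, convex and invariant, so only chain recurrence has to be checked. For $v \in \PH$ and $c > 0$, the functions
$$ v^+ = \max(v, H - 1/c), \qquad v^-(\ze) = \max_{a \in \RR^n, \ \abs{a} \le c} v(\ze + a) $$
belong to $\PH$ and decrease to $v$ as $c \to 0$. Clearly $T^s v^+ \to H$ as $s \to +\infty$. Since $v(i\eta) = H(\eta)$, we have $v^- = H$ where $\abs{\xi} \le c$. So $T^{-s} v^- \to H$ as $s \to +\infty$.

Given $\ep$ and $S$, take $c$ small and then $s$ large. The sequence $v$, $(T^S v)^+$, $T^{-s} v^-$, $v$ is then an $(\ep, S)$-chain.
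\end{proof}

Chain recurrence of a flow on a compact metric space is defined as in Definition~\ref{defs}. It does not depend on the choice of the metric.

\begin{corollary}\label{flows}
Let $n \ge 2$, and let $(\Phi_s)$ be a continuous chain recurrent flow on a nonempty compact connected metric space $X$. Then there are a distribution $f$ whose support has the unit ball as its convex hull, and a homeomorphism $x \mapsto v_x$ from $X$ onto $L_\infty(\log \abs{\hat f})$, such that $T^s v_x = v_{\Phi_s x}$.
\end{corollary}

\begin{proof}
Here $H = \abs{\eta}$. By Theorem~\ref{main}, it suffices to embed $X$ equivariantly in $\PH$.

Fix a small $\beta > 0$, put $d = \beta^2 / 128$, and let $0 < \kappa \le 1/16$. Consider
$$ \Theta_0 = (1 - d) y - \kappa \sigma, \qquad \Theta_1 = \tfrac12 (y + \im r) . $$
By Lemma~\ref{ext}, for $\theta \le \beta$ we have $\Theta_1 \le y$ and
$$ y (\theta^2 / 16 - d) \le \Theta_0 - \Theta_1 \le y (C \theta^2 - d) . $$
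So $\Theta_0 > \Theta_1$ for $\beta / 2 \le \theta \le \beta$, and $\Theta_0 < \Theta_1$ for $\theta \le \ld$, where $\ld > 0$ does not depend on $\kappa$. By Lemma~\ref{sigma}, $\Theta_0$ is strictly psh on $\{ \theta > \ld / 2 \}$ if $\kappa$ is small.

Define $\Theta = \max(\Theta_0, \Theta_1)$ for $\theta < \beta$, $\Theta = \Theta_0$ for $\theta \ge \beta$, and $\Theta = 0$ on $\RR^n$. As in Step 5 above, $\Theta$ is psh on $\CC^n$. It belongs to $\PH$ and is fixed by $T^s$. On $\{ \theta > 1/2 \}$ it is smooth, strictly psh and smaller than $H$.

Choose continuous real functions $h_1, h_2, \ldots$ on $X$ that separate points and whose first two derivatives along the flow exist and are continuous. They are obtained by mollifying a dense sequence in $C(X)$ along the flow. Choose nonzero smooth real functions $\psi_i$ on the unit sphere of $\CC^n$, with disjoint supports in a fixed compact subset of $\{ \theta > 1/2 \}$. Put
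$$ v_x(\ze) = \Theta(\ze) + \abs{\ze} \sum_i a_i \, \psi_i(\ze / \abs{\ze}) \, h_i(\Phi_{\log \abs{\ze}} x), \qquad v_x(0) = 0 . $$
Then $T^s v_x = v_{\Phi_s x}$. If the $a_i > 0$ are small enough, the added term is small in $C^2$ near the unit sphere, uniformly in $x$. So $v_x$ is psh and at most $H$ there. By equivariance this holds on $\CC^n \setminus \{0\}$, and by continuity on $\CC^n$. The added term vanishes on $\CR$, so $v_x \in \PH$. The map $x \mapsto v_x$ is continuous and injective, hence an embedding of the compact space $X$.
\end{proof}

\end{document}
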